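\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\def\cl{{\mathcal L}}
\def\ce{{\mathcal E}}
\def\zz{{\mathbb Z}}
\def\chl{{\sf chiefl}}
\def\mml{{\sf minmaxl}}
\def\ml{{\sf modl}}
\def\nl{{\sf nl}}
\def\gap{{\sf gap}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Maximal and modular chains]{A sharp bound on the gap between maximal and modular chains in subgroup lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shareshian and Woodroofe proved that a finite group $G$ is solvable exactly when a shortest maximal chain in its subgroup lattice has the same length as a longest chain of modular elements, and that otherwise these lengths differ by at least two. We show that the difference is at least $n+1$ if $G$ has $n\geq 1$ pairwise nonisomorphic maximal nonabelian simple sections. This is sharp for every $n$, and it follows from a stronger bound involving chief factors. We also determine all sets of nonabelian composition factors that occur in groups with difference two. In the opposite direction, such groups can have arbitrarily large nonsolvable length, and every nonabelian finite simple group is a composition factor of a group with difference three.
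\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $G$ be a finite group with subgroup lattice $\cl(G)$. As in \cite{SW}, the lengths of a shortest maximal chain in $\cl(G)$, of a longest chain of modular elements in $\cl(G)$, and of a chief series are denoted by $\mml(G)$, $\ml(G)$ and $\chl(G)$. J. Shareshian and R. Woodroofe proved in \cite{SW} that $\ml(G)=\chl(G)$, and that
\[
\gap(G):=\mml(G)-\ml(G)
\]
vanishes if and only if $G$ is solvable. For nonsolvable $G$ they obtained $\gap(G)\geq 2$. We replace this constant by a sharp bound that grows with the nonsolvable structure of $G$.

A nonabelian chief factor $F$ of $G$ is a direct power $S^k$ of a simple group, and $G$ induces a transitive permutation group on its $k$ simple factors. Call $F$ {\it exposed} if $S$ is not a section of a point stabilizer in this permutation group. Let $e(G)$ be the number of isomorphism types of exposed chief factors of $G$. A {\it maximal simple section} of $G$ is a nonabelian simple section that is not isomorphic to a section of a larger simple section of $G$. Let $\mu(G)$ be the number of isomorphism types of these. The number $\mu(G)$ depends only on the composition factors of $G$, and is positive when $G$ is not solvable.

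\begin{thm}\label{main}
Every nonsolvable finite group $G$ satisfies
\[
\mml(G)\ \geq\ \ml(G)+e(G)+1\ \geq\ \ml(G)+\mu(G)+1.
\]
\end{thm}

The first inequality can be improved by one outside an explicit list of exceptions. We call $S^k$ {\it shallow} if either $k=1$ and $S$ appears in Table \ref{tab}, or $k\geq 2$ and $S$ appears in row 1 or row 2. (The last column of the table is used in Section \ref{shsec}.)

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
 & $S$ & Conditions & $R$\\ \hline
1 & $L_2(q)$ & $q$ is prime and $q\equiv\pm3 \bmod 8$, or & $A_4$\\
 & & $q=3^f$ with $f$ an odd prime & \\
2 & $L_2(2^f)$ & $m=2^f-1$ is prime & $2^f{:}m$\\
3 & $L_2(q)$ & $m=(q-1)/(2,q-1)$ is prime & ${\mathbb F}_q{:}m$\\
4 & $L_2(q)$ & $m=(q+1)/(2,q-1)$ is prime & $D_{2m}$\\
5 & $L_n^\epsilon(q)$ & $n\geq3$ and $m=\frac{q^n-\epsilon}{(q-\epsilon)(n,q-\epsilon)}$ are prime, & $m{:}n$\\
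 & & $S\neq U_3(3),U_5(2)$ & \\
6 & $Sz(q)$ & $q-1$ is prime & $D_{2(q-1)}$\\
7 & $A_p$ & $p$ and $m=(p-1)/2$ are prime & $p{:}m$\\
8 & $M_{23},{\mathbb B},{\mathbb M}$ & $p=23,47,59$, respectively & $p{:}\frac{p-1}{2}$
\end{tabular}
\medskip
\caption{The shallow simple groups. In each row $S$ is assumed to be nonabelian simple.}\label{tab}
\end{table}

\begin{thm}\label{shallow}
If $G$ is a nonsolvable finite group and no exposed chief factor of $G$ is shallow, then
\[
\mml(G)\geq\ml(G)+e(G)+2.
\]
Conversely, each shallow group is the only nonabelian chief factor of some group of gap two.
\end{thm}

This leads to a complete description of the nonabelian composition factors of the groups that attain the bound of \cite{SW}.

\begin{thm}\label{two}
Let $\Sigma$ be a finite set of nonabelian finite simple groups. The following conditions are equivalent.
\begin{enumerate}
\item $\Sigma$ is the set of nonabelian composition factors of a finite group $G$ with $\mml(G)=\ml(G)+2$.
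\item Some $S\in\Sigma$ appears in Table \ref{tab} and has every member of $\Sigma$ as a section.
\end{enumerate}
\end{thm}

If $G$ has nonsolvable length one, then all its nonabelian chief factors are exposed, so $\gap(G)$ exceeds the number of their isomorphism types. One might hope for such a bound in all groups. The next result shows that Theorem \ref{main} is sharp, and that no function of the gap bounds the nonsolvable length or the number of types of nonabelian chief or composition factors.

\begin{thm}\label{examples}
\begin{enumerate}
\item For each $n\geq1$ there is a finite group $G$ with $e(G)=\mu(G)=n$ and $\gap(G)=n+1$.
\item Among the groups of gap two whose nonabelian composition factors are all $A_5$, both the nonsolvable length and the number of isomorphism types of nonabelian chief factors are unbounded.
\item Any finitely many nonabelian finite simple groups occur together as composition factors of a group of gap three.
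\end{enumerate}
\end{thm}

Finally, maximal simple sections can be counted with weights. For a nonabelian simple group $S$, consider all pairs $(A,U)$ such that $S\leq A\leq\Aut(S)$ and $U$ is a maximal subgroup of $A$ not containing $S$. Let $w(S)$ be the minimum, over these pairs, of the number of $U$-chief factors of $U\cap S$.

\begin{thm}\label{weights}
Let $G$ be a finite group with maximal simple sections $T_1,\ldots,T_n$, listed up to isomorphism. Then
\[
\gap(G)\ \geq\ e(G)+\sum_{i=1}^n\bigl(w(T_i)-1\bigr)\ \geq\ \sum_{i=1}^n w(T_i).
\]
If each $w(T_i)$ is attained with $U$ solvable, as happens when the $T_i$ are minimal simple groups, then $\sum_i w(T_i)$ is the least gap of a group with the same set of nonabelian composition factors as $G$.
\end{thm}

We do not determine the least gap for an arbitrary set of composition factors. Theorem \ref{main} and the inequalities in Theorem \ref{weights} are proved in Section \ref{mainsec}, and Theorem \ref{shallow} in Section \ref{shsec}. The remaining assertions rest on the constructions in Section \ref{valsec}.

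\subsection{Background and motivation}

The equality $\mml(G)=\chl(G)$ for solvable $G$ goes back to J. Kohler \cite{Ko}. Its converse is \cite[Theorem 1.4]{SW}, and a topological counterpart appears in \cite{Wo}. Our method of following the chief length down a maximal chain is taken from \cite{SW}. For a direct product of pairwise nonisomorphic nonabelian simple groups, Theorem \ref{main} can already be deduced from \cite[Theorem 1.4 and Lemma 5.3]{SW}. Also, the proof of \cite[Theorem 5.4]{SW} shows that $\prod_{i=1}^nL_2(p_i)$ has gap $n+2$ whenever $31=p_1<\ldots<p_n$ are primes congruent to $1$ modulo $5$. Taking all $p_i\equiv31\bmod120$, so that no factor is shallow, we see that the bound in Theorem \ref{shallow} is sharp for every value of $e(G)$.

The closest later work is that of T. Burness, M. Liebeck and A. Shalev, who call $\mml(G)$ the {\it depth} of $G$. They list the simple groups of depth three in \cite[Theorem 1]{BLS1} and describe the groups of depth three and four in \cite[Theorems 1--4]{BLS2}. This covers the groups of gap two with chief length at most two. For general nonsolvable groups they use the bound of \cite{SW}. The groups in Table \ref{tab} are those of \cite[Theorem 1]{BLS1}, the socles in \cite[Theorem 4(ii)]{BLS2}, and the Monster ${\mathbb M}$, whose maximal subgroup $59{:}29$ was identified later by H. Dietrich, M. Lee, A. Pisani and T. Popiel \cite{DLPP}. The point of Theorems \ref{shallow} and \ref{two} is that this list governs groups of every chief length. Since simple groups have unbounded depth \cite[Theorem 3]{BLS1}, there is no upper bound for $\gap(G)$ in terms of $e(G)$.

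Lemmas \ref{product}, \ref{complement} and \ref{twr} are versions of arguments surrounding the O'Nan--Scott theorem; see M. Aschbacher and L. Scott \cite{AS} and R. Baddeley \cite{Ba}. We prove them in the forms that we need. Twisted wreath products of depth four appear in \cite[Theorem 2(iv)]{BLS2}, and our examples iterate that construction.

Unlike the results of \cite{SW}, ours depend on the classification of finite simple groups. Theorems \ref{main} and \ref{weights} use it only through the Schreier conjecture. Theorem \ref{shallow} also uses the list of solvable maximal subgroups of almost simple groups due to C. H. Li and H. Zhang \cite{LZ}.

\section{Definitions and notation}\label{defsec}

From now on all groups are finite. A {\it section} of $G$ is a group isomorphic to a quotient of a subgroup of $G$. We identify a nonabelian simple group $S$ with $\Inn(S)$, and write $L_n^+(q)=L_n(q)$ and $L_n^-(q)=U_n(q)$. The {\it nonsolvable length} of $G$ is the least number of nonsolvable factors in a normal series whose factors are each solvable or a direct product of nonabelian simple groups \cite{KhSh}.

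An element $m$ of a lattice is {\it modular} if the identity $x\vee(y\wedge z)=(x\vee y)\wedge z$ holds whenever $x\leq z$ and $m\in\{x,y\}$. Modular elements enter our proofs only through the first of the following known results.

\begin{thm}\label{known}
Let $G$ be a group and $S$ a nonabelian simple group.
\begin{itemize}
\item[(a)] $\ml(G)=\chl(G)$ \cite[Theorem 1.2]{SW}.
\item[(b)] If $G$ is solvable, then $\mml(G)=\chl(G)$ \cite{Ko}.
\item[(c)] If $G$ is nonsolvable and has a solvable maximal subgroup $M$, then $\chl(M)\geq\chl(G)+1$ \cite[Proposition 3.6]{SW}.
\item[(d)] If $1\neq N\unlhd G$, then $\mml(G)\geq\mml(G/N)+1$ \cite[Lemma 5.2]{SW}.
\item[(e)] Every solvable subgroup of $\Aut(S)$ leaves invariant a nontrivial proper subgroup of $S$ \cite[Lemma 3.24]{BaLu}, \cite[Lemma 3.1]{SW}.
\item[(f)] $\Out(S)$ is solvable (the Schreier conjecture).
\end{itemize}
\end{thm}

If a group $M$ acts on a group $X$, then $\nl_M(X)$ denotes the greatest length of a chain of $M$-invariant subgroups of $X$. The {\it cost} of a maximal subgroup $M$ of $G$ is
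\[
c(G,M):=\chl(M)-\chl(G)+1.
\]
If $N$ is a minimal normal subgroup of $G$ not contained in $M$, then $M/(M\cap N)\cong G/N$, and so
\begin{equation}\label{mincost}
c(G,M)=\nl_M(M\cap N).
\end{equation}
By Theorem \ref{known}(a), a shortest maximal chain $G=M_0>\ldots>M_t=1$ satisfies
\begin{equation}\label{tele}
\gap(G)=\sum_{i=1}^t c(M_{i-1},M_i).
\end{equation}
Also, by Theorem \ref{known}(a),(b),
\begin{equation}\label{upper}
\gap(G)\leq c(G,M)\quad\mbox{if $M$ is a solvable maximal subgroup of $G$.}
\end{equation}

Let $\ce(G)$ be the set of isomorphism types, as abstract groups, of exposed chief factors of $G$. Whether a chief factor is exposed depends only on its $G$-isomorphism type. By the Jordan--H\"older theorem, $\ce(G)$ can therefore be read from any one chief series.

\begin{lemma}\label{maxsec}
If $S$ is a maximal simple section of $G$, then $S^k\in\ce(G)$ for some $k\geq 1$. In particular, $e(G)\geq\mu(G)$.
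\end{lemma}

\begin{proof}
A simple section of a group is a section of one of its composition factors. Hence $S$ is a composition factor of $G$, and of every quotient of $G$ that has $S$ as a section. In a chief series of $G$, let $H/K$ be the highest factor that is a power of $S$. Then $S$ is not a section of $G/H$. The permutation group induced on the simple factors of $H/K$ is a quotient of $G/H$, so $H/K$ is exposed.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{mainsec}

We will show that each member of $\ce(G)$ that is lost on passing to a maximal subgroup contributes at least one to the cost. We begin with two lemmas about a maximal subgroup $M$ of $G$ and a nonabelian minimal normal subgroup
\[
N=S_1\times\cdots\times S_k\not\leq M,
\]
where the $S_i$ are simple. Since $G=MN$, the group $M$ permutes the $S_i$ transitively. Put $S=S_1$ and $Q=N_M(S_1)$, let $\phi:Q\to\Aut(S)$ be the conjugation action, and set
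\[
U=\phi(Q),\qquad A=US,\qquad R=U\cap S.
\]
A $U$-invariant subgroup $X$ of $S$ has exactly one $M$-conjugate in each $S_i$. The product $\widetilde X\cong X^k$ of these conjugates is $M$-invariant, and $\widetilde X\cap S_1=X$. If $Y$ is $M$-invariant and $M\cap N\leq Y\leq N$, then $MY\cap N=Y$. Thus the maximality of $M$ gives
\begin{equation}\label{inv}
Y=M\cap N\quad\mbox{or}\quad Y=N.
\end{equation}

\begin{lemma}\label{product}
Assume that $S\not\leq U$. Then $U$ is maximal in $A$, and $M\cap N=\widetilde R\neq1$. Moreover, $\nl_M(M\cap N)\geq\nl_U(R)$.
\end{lemma}

\begin{proof}
The projection of $M\cap N$ to $S_1$ is $\phi(M\cap N)$, which lies in $R$. As $M\cap N$ is $M$-invariant, we get $M\cap N\leq\widetilde R$. If $X$ is $U$-invariant and $R\leq X<S$, then $\widetilde X=M\cap N$ by (\ref{inv}). It follows that $M\cap N=\widetilde R$ and that $R$ is the only such $X$. If $U\leq B<A$, then $B=U(B\cap S)$, and $B\cap S$ is such an $X$. Hence $B=U$, and $U$ is maximal in $A$.

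If $R=1$, then $U$ embeds in $\Out(S)$ and leaves no nontrivial proper subgroup of $S$ invariant. This contradicts Theorem \ref{known}(e),(f). The last claim holds because $X\mapsto\widetilde X$ preserves strict inclusions.
\end{proof}

\begin{lemma}\label{complement}
If $N$ is exposed and $M\cap N=1$, then $M$ has a chief factor that is $M$-isomorphic to $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{product} we have $S\leq U$. Let $L$ be the kernel of the action of $M$ on $\{S_1,\ldots,S_k\}$. Since $G=MN$, the group $Q/L$ is a point stabilizer in the permutation group induced by $G$. Thus $S$ is not a section of $Q/L$, nor of its quotient $U/\phi(L)$. So $\phi(L)$ is a nontrivial normal subgroup of the almost simple group $U$, and therefore contains $S$.

Let bars denote images in $\Aut(N)$. We have shown that $\overline L$ is a nonsolvable subgroup of $\prod_i\Aut(S_i)$. The last term $D$ of its derived series is therefore nontrivial, and $D\leq\Inn(N)$ by Theorem \ref{known}(f). Also $D\unlhd\overline M$. Now $\Inn(N)$ is $M$-isomorphic to $N$, which by (\ref{inv}) has no nontrivial proper $M$-invariant subgroup. Hence $D=\Inn(N)$, and $D$ is a minimal normal subgroup of $\overline M$.
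\end{proof}

Now let $M$ be any maximal subgroup of any group $G$, with core $M_G$. Fix a chief series of $G$ passing through $M_G$, and let $F^*=N/M_G$ be the factor immediately above $M_G$. For each factor $F$ of the series, define a nonnegative integer
\[
c_F:=\begin{cases}\nl_M((M\cap N)/M_G)&\mbox{if }F=F^*,\\ \nl_M(F)-1&\mbox{otherwise.}\end{cases}
\]
The next lemma is a factor-by-factor form of \cite[Lemma 3.3]{SW}.

\begin{lemma}\label{cost}
Each factor $H/K\neq F^*$ of the series is $M$-isomorphic to $(M\cap H)/(M\cap K)$, and $c(G,M)=\sum_Fc_F$.
\end{lemma}

\begin{proof}
The first claim is clear if $H\leq M_G$. If $K\geq N$, then $MK=G$, so $H=(M\cap H)K$ and the claim again follows. Intersecting the series with $M$ and refining, we obtain
\[
\chl(M)=c_{F^*}+\sum_{F\neq F^*}(c_F+1)=\chl(G)-1+\sum_Fc_F.\qedhere
\]
\end{proof}

\begin{prop}\label{step}
Let $M$ be a maximal subgroup of $G$.
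\begin{enumerate}
\item We have $c(G,M)\geq|\ce(G)\setminus\ce(M)|$.
\item Up to isomorphism, at most one maximal simple section $S$ of $G$ fails to be a section of $M$. For such an $S$,
\[
c(G,M)\geq|\ce(G)\setminus\ce(M)|+w(S)-1.
\]
\item If $M$ is solvable and $G$ is not, then $F^*$ is the only nonabelian factor of the series, $\ce(G)=\{F^*\}$, and $c(G,M)\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be an exposed factor of the series with $c_F=0$. Then $F$ is $M$-isomorphic to a chief factor of $M$. This follows from Lemma \ref{cost} if $F\neq F^*$, and from Lemma \ref{complement}, applied in $G/M_G$, if $F=F^*$. The permutation group induced by $M$ on the simple factors of $F$ is a subgroup of the one induced by $G$, so $F\in\ce(M)$. Therefore each member of $\ce(G)\setminus\ce(M)$ is the type of a factor $F$ with $c_F\geq1$. Distinct types come from distinct factors, and (1) follows from Lemma \ref{cost}.

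Let $S$ be as in (2). Some factor of the series is a power of $S$, by Lemma \ref{maxsec}. This factor is not a section of $M$, so it is $F^*$, and $S$ is uniquely determined. In $G/M_G$, the group $U$ defined above is a section of $M$, so $S\not\leq U$. Lemma \ref{product} gives $c_{F^*}\geq\nl_U(R)\geq w(S)$. By the previous paragraph, the other factors contribute at least $|\ce(G)\setminus\ce(M)|-1$. This proves (2).

In (3), every factor other than $F^*$ is a section of $M$ and so is abelian. The remaining claims follow from Lemma \ref{maxsec} and Theorem \ref{known}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=M_0>\ldots>M_t=1$ be a shortest maximal chain, and let $M_s$ be its smallest nonsolvable member. Each member of $\ce(G)\setminus\ce(M_s)$ lies in $\ce(M_{i-1})\setminus\ce(M_i)$ for some $i\leq s$. As all costs are nonnegative, (\ref{tele}) and Proposition \ref{step}(1) give
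\begin{equation}\label{key}
\gap(G)\geq|\ce(G)\setminus\ce(M_s)|+c(M_s,M_{s+1}).
\end{equation}
By Proposition \ref{step}(3), the first term on the right is at least $e(G)-1$ and the second is at least $2$. Lemma \ref{maxsec} completes the proof.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{weights}]
Take a shortest maximal chain as above. For each $j$ there is one index $i$ such that $T_j$ is a section of $M_{i-1}$ but not of $M_i$. Then $T_j$ is a maximal simple section of $M_{i-1}$, and distinct $j$ give distinct $i$ by Proposition \ref{step}(2). Apply Proposition \ref{step}(2) at these indices and Proposition \ref{step}(1) at all others. Since $\ce(M_t)$ is empty, summing gives the first inequality. The second is Lemma \ref{maxsec}.
\end{proof}

\section{Proof of Theorem \ref{shallow}}\label{shsec}

By (\ref{key}), we need to understand the solvable maximal subgroups of cost two. For almost simple groups we use the following extract from the classification in \cite[Theorem 1.1 and Tables 14--20]{LZ}, with the maximal subgroup $59{:}29$ of ${\mathbb M}$ included as in \cite[Theorem 5.6]{DLPP}. In part (b), all entries whose intersection with the socle has derived length at least three have been discarded.

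\begin{thm}[See \cite{LZ,DLPP}]\label{lz}
Let $U$ be a solvable maximal subgroup of an almost simple group with socle $S$, and let $R=U\cap S$.
\begin{itemize}
\item[(a)] Suppose $S\cong L_2(q)$, and put $d=(2,q-1)$. Then $R$ is a Borel subgroup ${\mathbb F}_q{:}\frac{q-1}{d}$; or $R\cong D_{2m}$ with $m=(q\pm1)/d\geq3$; or $R\cong\Sym(4)$; or $R\cong A_4$ and $S$ is in row 1 of Table \ref{tab}.
\item[(b)] Suppose that $S$ is not isomorphic to any $L_2(q)$ and that $R$ is metabelian. Then either $(S,R)$ is one of
\begin{gather*}
(M_{12},\,A_4\times D_6),\qquad (J_1,\,D_6\times D_{10}),\\
({}^2G_2(q),\,(2^2\times D_{(q+1)/2}){:}3),
\end{gather*}
or $R$ is a nonabelian group $\zz_a\rtimes\zz_b$ with $(a,b)=1$ and one of the following holds:
\begin{itemize}
\item[(i)] $S=L_n^\epsilon(q)\neq U_3(3),U_5(2)$, with $n$ an odd prime, $a=\frac{q^n-\epsilon}{(q-\epsilon)(n,q-\epsilon)}$ and $b=n$;
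\item[(ii)] $S=Sz(q)$, $a=q-1$ and $b=2$;
\item[(iii)] $S=A_p$ with $p$ prime, $a=p$ and $b=(p-1)/2$;
\item[(iv)] $(S,a,b)$ is $(M_{23},23,11)$, $({\mathbb B},47,23)$ or $({\mathbb M},59,29)$;
\item[(v)] $b$ is composite. (These are the remaining normalizers of cyclic maximal tori in groups of Lie type, and the remaining metacyclic Frobenius groups in sporadic groups.)
\end{itemize}
\item[(c)] Conversely, each pair $(S,R)$ in Table \ref{tab} arises from a solvable maximal subgroup $U=N_A(R)$ of an almost simple group $A$. One may take $A=PGL_2(q)$ in rows 1 and 4, $A=\Aut(S)$ in row 2, $A=\Sym(p)$ in row 7, $A=PGL_3(4)$ and $PGU_3(5)$ for $S=L_3(4)$ and $U_3(5)$, and $A=S$ otherwise.
\end{itemize}
\end{thm}

\begin{lemma}\label{as}
Let $S,U,R$ be as in Theorem \ref{lz}, with $\nl_U(R)=2$. Then $S$ appears in Table \ref{tab}. If $S$ is in neither row 1 nor row 2, then $R$ is nonabelian and $|R|$ is a product of two primes.
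\end{lemma}

\begin{proof}
The two $U$-chief factors of $R$ are elementary abelian. Hence $R$ is metabelian and $R'$ has prime power order. This excludes $\Sym(4)$ and the three displayed pairs in Theorem \ref{lz}(b).

Suppose that $R$ is $D_{2m}$ as in (a), or $\zz_a\rtimes\zz_b$ as in (b). Then $R$ has a cyclic characteristic subgroup with cyclic quotient, so it has a characteristic series with factors of prime order. Thus $|R|$ is a product of two primes. This excludes (v), and places $S$ in one of rows 3--8.

If $R\cong A_4$ as in (a), then $S$ is in row 1. It remains to consider a Borel subgroup $R$ of $L_2(q)$, where $q=p^f$. Here ${\mathbb F}_q$ is characteristic with cyclic quotient, so $(q-1)/d$ is prime and $S$ is in row 3. If $f=1$ we are done. If $f>1$ and $p=2$, then $S$ is in row 2. If $f>1$ and $p$ is odd, then the primality of $\frac{p-1}{2}\cdot\frac{q-1}{p-1}$ forces $p=3$. The primality of $(3^f-1)/2$ then forces $f$ to be an odd prime, so $S$ is in row 1.
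\end{proof}

\begin{prop}\label{costtwo}
Let $S$ be nonabelian simple and let $k\geq1$. Then $S^k$ is shallow if and only if it is a chief factor of a group $H$ that has a solvable maximal subgroup $M$ with $c(H,M)=2$.
\end{prop}

\begin{proof}
Suppose that $H$ and $M$ exist. By Proposition \ref{step}(3) we have $F^*\cong S^k$, and $c_{F^*}\leq2$ by Lemma \ref{cost}. Work modulo the core of $M$, with the notation of Lemma \ref{product}. That lemma applies because $U$ is solvable. Together with Theorem \ref{known}(c) and (\ref{mincost}), it gives
\[
2\leq c(A,U)=\nl_U(R)\leq\nl_M(\widetilde R)=c_{F^*}\leq2.
\]
By Lemma \ref{as}, $S$ appears in Table \ref{tab}.

Assume that $S$ is in neither row 1 nor row 2. We must show that $k=1$. By Lemma \ref{as}, $V=R'$ has prime order and prime index in $R$, and $C_R(V)=V$. Since $U/C_U(V)$ is abelian, we have $[U,R]\leq C_R(V)=V$. Thus $Q$ acts trivially on $R/V$, and $\widetilde R/\widetilde V$ is a permutation module of dimension $k$ for $M$. It has a one-dimensional submodule. On the other hand, it is irreducible because $\nl_M(\widetilde R)=2$. Hence $k=1$.

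Conversely, let $S^k$ be shallow and take $A,U,R$ from Theorem \ref{lz}(c), using row 1 or 2 if $k>1$. In each row $R$ has chief length two. (In rows 2 and 3 the complement acts on ${\mathbb F}_q$ as multiplication by the nonzero squares. This action is irreducible, as every element of ${\mathbb F}_q$ is a sum of two squares.) Since $1<R'<R$, we get $\nl_U(R)=2$.

Put $H=A\wr\zz_k$ and $M=U\wr\zz_k$. The action of $A$ on the cosets of $U$ is primitive and not regular, so the product action of $H$ is primitive \cite[Lemma 2.7A]{DM}. Thus $M$ is a solvable maximal subgroup of $H$. As $S^k$ is minimal normal in $H$, we have $c(H,M)=\nl_M(R^k)$ by (\ref{mincost}). This settles the case $k=1$.

In rows 1 and 2, $U$ is $\Sym(4)$ and $A\Gamma L_1(2^f)$, respectively, and acts nontrivially on both of its chief factors in $R$. For either such factor $W$, the group $W^k$ is a direct sum of $k$ irreducible $U^k$-modules. These have distinct kernels, so they are pairwise nonisomorphic, and $M$ permutes them transitively. Hence $W^k$ is an irreducible $M$-module, and $\nl_M(R^k)=2$.
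\end{proof}

\begin{proof}[Proof of Theorem \ref{shallow}]
Suppose that $G$ is nonsolvable and $\gap(G)\leq e(G)+1$. In (\ref{key}) we must then have $c(M_s,M_{s+1})=2$, and the unique member of $\ce(M_s)$ must lie in $\ce(G)$. That member is shallow by Proposition \ref{costtwo}. This proves the first claim.

Given a shallow group, take $H$ as in Proposition \ref{costtwo}. A chief series of $H$ has only one nonabelian factor by Proposition \ref{step}(3), and $\gap(H)=2$ by (\ref{upper}) and Theorem \ref{main}.
\end{proof}

\section{Groups with prescribed gap}\label{valsec}

Let $Q\leq P$ be groups, let $S$ be nonabelian simple, and let $\phi:Q\to\Aut(S)$ be a homomorphism. The associated {\it twisted wreath product} (see \cite{Ba} or \cite[Section 4.7]{DM}) is a semidirect product $N\rtimes P$, in which $N=S_1\times\cdots\times S_k$ is a product of $k=[P:Q]$ copies of $S$. The group $P$ permutes the $S_i$ transitively, and $Q=N_P(S_1)$ acts on $S_1=S$ through $\phi$. In particular, $N$ is minimal normal in $NP$, and $\chl(NP)=\chl(P)+1$.

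\begin{lemma}\label{twr}
Assume that $S\leq\phi(Q)$ and that $\phi$ extends to no larger subgroup of $P$. Then $P$ is maximal in $NP$, and $\gap(NP)=\gap(P)$.
\end{lemma}

\begin{proof}
Let $X$ be a nontrivial $P$-invariant subgroup of $N$. Its projection to $S_1$ is nontrivial and $\phi(Q)$-invariant, so $X$ projects onto $S_1$, and hence onto every $S_i$. By Scott's lemma on subdirect products \cite{Sc}, $X$ is a direct product of full diagonal subgroups $D_1,\ldots,D_m$ whose supports partition $\{1,\ldots,k\}$. These are the minimal normal subgroups of $X$, so $P$ permutes them.

Say that the support of $D_1$ contains $1$. Then $Q\leq N_P(D_1)$, and the projection $D_1\to S_1$ is a $Q$-isomorphism. It carries the action of $N_P(D_1)$ on $D_1$ to an extension of $\phi$. Therefore $N_P(D_1)=Q$. Since $N_P(D_1)$ is transitive on the support of $D_1$, we get $D_1=S_1$ and $X=N$.

So $P$ is maximal, and $\mml(NP)\leq\mml(P)+1$. Equality holds by Theorem \ref{known}(d), and the claim about gaps follows.
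\end{proof}

\begin{cor}\label{add}
Let $\Sigma$ be a set of nonabelian simple sections of $P$. There is a group with the same gap as $P$ whose nonabelian composition factors are, up to isomorphism, those of $P$ and the members of $\Sigma$.
\end{cor}

\begin{proof}
Given $S\in\Sigma$, choose a homomorphism from a subgroup of $P$ onto $S\leq\Aut(S)$. Extend it to $\phi:Q\to\Aut(S)$ with $Q\leq P$ as large as possible, and apply Lemma \ref{twr}. The resulting group contains $P$, so we may repeat this for each member of $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Assume (1). Then $G$ is nonsolvable, and $e(G)=\mu(G)=1$ by Theorem \ref{main}. Let $S$ be the unique maximal simple section of $G$. Every member of $\Sigma$ is a section of $S$. By Lemma \ref{maxsec}, $S\in\Sigma$ and $\ce(G)=\{S^k\}$ for some $k$. Theorem \ref{shallow} shows that $S^k$ is shallow, which gives (2).

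Assume (2). Theorem \ref{shallow} provides a group of gap two whose only nonabelian chief factor is $S$. Now apply Corollary \ref{add}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{weights}]
Choose pairs $(B_i,U_i)$ attaining $w(T_i)$ with $U_i$ solvable. (If $T_i$ is minimal simple, then $U_i\cap T_i$ is solvable, and so is $U_i$ by Theorem \ref{known}(f).) By (\ref{mincost}) and (\ref{upper}), $\gap(B_i)\leq w(T_i)$. On direct products $\chl$ is additive and $\mml$ is subadditive, so $P=\prod_iB_i$ has gap at most $\sum_iw(T_i)$. Every nonabelian composition factor of $G$ is a section of some $T_i$. Hence Corollary \ref{add} gives a group of gap at most $\sum_iw(T_i)$ with the same set of nonabelian composition factors as $G$. All groups with this set have the same maximal simple sections, so none has smaller gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
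We need the following facts, in which $p\geq5$ is prime. The first three are in \cite{Di}. The last is in \cite{LPS}, and is used for the same purpose in \cite{BLS1}.
\begin{itemize}
\item Every proper nonsolvable subgroup of $L_2(p)$ is isomorphic to $A_5$.
\item If $p\equiv1\bmod5$, then $A_5$ is a maximal subgroup of $L_2(p)$.
\item If $p\equiv3\bmod40$, then $A_4$ is a maximal subgroup of $L_2(p)$.
\item If $p>23$, then $L_2(p)$ is a maximal subgroup of $A_{p+1}$.
\end{itemize}

(1) By Dirichlet's theorem there are primes $11=p_1<p_2<\ldots$, all congruent to $1$ modulo $5$. We construct groups $G_n$ mapping onto $L_2(11)$, with $\gap(G_n)\leq n+1$, whose nonabelian composition factors are $L_2(p_1),\ldots,L_2(p_n)$ up to isomorphism. None of these is a section of another, so $\mu(G_n)=n$. Theorem \ref{main} then forces $e(G_n)=n$ and $\gap(G_n)=n+1$.

Take $G_1=L_2(11)$, which has the maximal chain $1<\zz_5<11{:}5<G_1$. For $n>1$, let $P=G_{n-1}$ and let $Q$ be the preimage in $P$ of a maximal subgroup $A_5$ of $L_2(11)$. Let $T\cong A_5$ be maximal in $S=L_2(p_n)$, and let $\phi:Q\to T\leq\Aut(S)$ be the surjection induced by $P\to L_2(11)$. Define $G_n=NP$ to be the twisted wreath product. Let $\widetilde T\leq N$ be the product of the $P$-conjugates of $T\leq S_1$. It suffices to show that the chain
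\[
P<\widetilde TP<NP
\]
cannot be refined, for then $\gap(G_n)\leq\gap(P)+1$.

The group $\widetilde TP$ is the twisted wreath product for $\phi$, regarded as a map to $\Aut(T)$. The only subgroup of $P$ larger than $Q$ is $P$ itself, and an extension of this map to $P$ would embed $L_2(11)$ in $\Sym(5)$. So $P$ is maximal in $\widetilde TP$ by Lemma \ref{twr}. Next, let $X$ be $P$-invariant with $\widetilde T<X\leq N$. The projection of $X$ to $S_1$ properly contains $T$, so it equals $S_1$. Then $X\cap S_1$ is normal in $S_1$ and contains $T$. Hence $S_1\leq X$ and $X=N$, so $\widetilde TP$ is maximal in $NP$.

\smallskip
(2) We construct groups $H_i$ of gap two, each having a minimal normal subgroup $N_i\cong A_5^{k_i}$ and an element of prime order that moves a simple factor of $N_i$. Start with $H_1=\Sym(5)\wr\zz_2$ and $N_1=A_5^2$. This group has gap two by the proofs of Proposition \ref{costtwo} and Theorem \ref{shallow}.

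Given $H_i$, let $g\in H_i$ have prime order $p$ and move the simple factor $T$ of $N_i$. Then
\[
D=\{x\,x^g\cdots x^{g^{p-1}}:x\in T\}
\]
is a subgroup isomorphic to $A_5$ and centralized by $g$. Extend the projection $D\times\langle g\rangle\to D\cong A_5$ to a homomorphism $\phi:Q\to\Aut(A_5)$, with $Q\leq H_i$ as large as possible. Let $H_{i+1}=N_{i+1}\rtimes H_i$ be the twisted wreath product. It has gap two by Lemma \ref{twr}.

We claim that $N_i\not\leq Q$. Otherwise $\phi(N_i)\cong A_5$, so exactly one simple factor of $N_i$ is not contained in $\ker\phi$. This factor is normalized by $g\in Q$, so it is none of the $T^{g^j}$. Then $D\leq\ker\phi$, a contradiction. Since $N_i$ is generated by involutions, the claim shows that some involution of $N_i$ moves a simple factor of $N_{i+1}$. This completes the construction.

Fix $n$ and put $G=H_n$. Each $H_i$ with $i\leq n$ is a quotient of $G$, so $N_i$ gives a chief factor $F_i$ of $G$. Let $K_i$ be the kernel of the action of $G$ on the set of simple factors of $F_i$. For $i<n$, the image of $K_{i+1}$ in $H_i$ is the kernel of the action of $H_i$ on the simple factors of $N_{i+1}$. This normal subgroup does not contain the minimal normal subgroup $N_i$, and so centralizes it. Thus
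\begin{equation}\label{kernels}
K_{i+1}\leq C_G(F_i)<K_i.
\end{equation}
It follows that $k_i!\geq[G:K_i]\geq2^{i-1}$. So the $k_i$ take infinitely many values, and the number of types of nonabelian chief factors of $H_n$ is unbounded.

Now take a normal series of $G$ as in the definition of nonsolvable length. Each $F_i$ is $G$-isomorphic to a chief factor lying within some nonsolvable factor $Y_i/Z_i$ of the series. As $Y_i/Z_i$ is a product of nonabelian simple groups, we have $Y_i\leq K_i$ and $Y_i\not\leq C_G(F_i)$. By (\ref{kernels}), $Y_i\not\leq Y_{i+1}$. Hence $Y_1>\ldots>Y_n$, and $G$ has nonsolvable length at least $n$.

\smallskip
(3) Choose a prime $p\equiv3\bmod40$, with $p>23$, so large that all the given groups embed in $A_{p+1}$. The chain
\[
1<\zz_3<A_4<L_2(p)<A_{p+1}
\]
is maximal, so $\gap(A_{p+1})\leq3$. As $A_{p+1}$ is not shallow, equality holds by Theorem \ref{shallow}. Now apply Corollary \ref{add}.
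\end{proof}

\end{document}
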